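# Forelli–Rudin operators with arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Zhou characterized the $L^p$–$L^q$ boundedness, for $q<p$, of the Forelli–Rudin operator $T$ and its positive counterpart $S$ with power weights, and found the same condition for both. We determine both norms, up to constants, for arbitrary radial weights, including $q=p$ and $q<1$. No doubling or regularity is assumed, and the two answers differ. We deduce a positive answer to a question of Martín-Reyes, Ortega, Peláez and Rättyä. We also treat non-radial weights: all of them when $p<q$, and those satisfying a packing condition when $q\le p$.

## 1. Introduction

Let $\mathbb B$ and $\mathbb S$ be the unit ball and sphere of $\mathbb C^n$, with normalized measures $dz$ and $d\zeta$. Thus $dz=d\mu(r)\,d\zeta$, where $d\mu=2nr^{2n-1}dr$. For measurable $u,v\ge0$ put
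$$
Tf(z)=u(z)\int_{\mathbb B}\frac{v(w)f(w)}{(1-\langle z,w\rangle)^c}\,dw,\qquad
Sf(z)=u(z)\int_{\mathbb B}\frac{v(w)f(w)}{|1-\langle z,w\rangle|^c}\,dw .
$$
We write $\|T\|$ and $\|S\|$ for the norms from $L^p(dz)$ to $L^q(dz)$. Weights on the spaces are absorbed into $u$ and $v$. In particular, the operators $T_{a,b,c},S_{a,b,c}:L^p_\alpha\to L^q_\beta$ of [ZZ] correspond to
$$u=(1-|z|^2)^{a+\beta/q},\qquad v=(1-|z|^2)^{b-\alpha/p}.\tag{1}$$

### Previous results

**Power weights.** Let $1\le q<p\le\infty$. Zhao and Zhou [ZZ, Theorem 1.1] proved for the weights (1) that $T$ is bounded if and only if $S$ is, and that this happens exactly when $u\in L^q$, $v\in L^{p'}$ and
$$c<n+1+a+b+\frac{1+\beta}q-\frac{1+\alpha}p.\tag{2}$$
Kaptanoğlu and Üreyen [KU] obtained overlapping results earlier. Hu, Wang, Zhang and Zhou [HWZZ] classified the weak and restricted weak type endpoints, at some of which $T$ and $S$ differ.

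**Radial weights on the disc, $p=q$.** Korhonen, Peláez and Rättyä [KPR] solved the two-weight problem for positive Bergman projections with regular weights. They treated the projection itself under a further hypothesis. The one-weight inequality for $P_\omega$ on $L^p_\nu$ is characterized in [PR, PRR] under hypotheses that include reverse doubling of $\nu$, and in [MOPR] for a special family of $\nu$. Li and Wang [LW] completed the case $\nu=\omega$. It is known from [PR] that $P_\omega$ can be bounded when its positive counterpart is not.

**Non-radial weights.** For $n=1$ and $c=p=q=2$, Aleman, Pott and Reguera [APR] solved the two-weight problem for $B_\infty$ weights. They also showed that Sarason's Berezin-transform condition is not sufficient in general.

To my knowledge, the problem for $T$ with two arbitrary radial weights was unsolved, even for the classical Bergman projection.

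### The main theorem

We assume throughout that $c>0$, $0\ne u\in L^q$ and $0\neq v\in L^{p'}$. For radial weights this loses nothing. The integrals exist for all $f\in L^p$ only if $v\in L^{p'}$, and $Tf=u\int vf$ for radial $f$. If $c\le0$, the kernel is bounded, so both norms are comparable to $\|u\|_q\|v\|_{p'}$.

For radial $u,v$ and integers $k\ge0$, set
$$E_k=[1-2^{-k},1),\quad U_k=\|u1_{E_k}\|_{L^q(\mu)},\quad V_k=\|v1_{E_k}\|_{L^{p'}(\mu)},\quad M_k=2^{k(c-n)}U_kV_k .$$
For $i,j\in\mathbb Z$ define
$$A_i=\{k:2^{-i-1}<V_k\le2^{-i}\},\quad B_j=\{k:2^{-j-1}<U_k\le2^{-j}\},\quad C_{ij}=A_i\cap B_j .$$
When $q,p'<\infty$, these are finite, possibly empty, intervals of integers. The set $\Gamma=\{(i,j):C_{ij}\ne\emptyset\}$ is the union of
$$\Gamma_1=\{(i,j)\in\Gamma:\min B_j\in A_i\},\qquad \Gamma_2=\{(i,j)\in\Gamma:\min A_i\in B_j\}.$$
For $q\le p$ let $1/\rho=1/q-1/p$. For a nonnegative matrix $M$ supported on $\Gamma$, put
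$$[M]_{s_1,s_2}=\|M1_{\Gamma_1}\|_{\ell^\rho_i(\ell^{s_1}_j)}+\|M1_{\Gamma_2}\|_{\ell^\rho_j(\ell^{s_2}_i)},$$
where the norm in parentheses is taken first. Finally, let
$$M^T_{ij}=\max_{k\in C_{ij}}M_k,\qquad M^S_{ij}=\sum_{k\in C_{ij}}M_k .$$

**Theorem 1.** *Let $1<p\le\infty$, $0<q\le p$ and $q<\infty$. For all radial $u,v$,*
$$\|T\|\approx[M^T]_{s_1,s_2},\qquad \frac1{s_1}=\Big(\frac1q-\frac12\Big)_+,\quad \frac1{s_2}=\Big(\frac12-\frac1p\Big)_+,$$
*and*
$$\|S\|\approx[M^S]_{q,p'}.$$
*The constants depend only on $n,c,p,q$.*

The main point is the formula for $T$. The one for $S$ reduces to a Hardy-type inequality.

**Corollary 2.** *Let $p,q$ be as in Theorem 1, and suppose*
$$U_k\approx2^{-k\alpha_1}(k+1)^{-\gamma_1},\qquad V_k\approx2^{-k\alpha_2}(k+1)^{-\gamma_2},$$
*where $\alpha_l\ge0$, and $\gamma_l>0$ if $\alpha_l=0$. Both operators are bounded if $c<n+\alpha_1+\alpha_2$, and both are unbounded if $c>n+\alpha_1+\alpha_2$.*

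*If $c=n+\alpha_1+\alpha_2$, each is bounded exactly when $\gamma_1+\gamma_2>\gamma_*$ (for $q<p$) or $\gamma_1+\gamma_2\ge\gamma_*$ (for $q=p$), where:*

| | $\gamma_*$ for $T$ | $\gamma_*$ for $S$ |
|---|---|---|
| $\alpha_1>0,\ \alpha_2>0$ | $1/q-1/p$ | $1/q-1/p$ |
| $\alpha_1>0,\ \alpha_2=0$ | $(1/q-1/2)_+$ | $1/q$ |
| $\alpha_1=0,\ \alpha_2>0$ | $(1/2-1/p)_+$ | $1/p'$ |
| $\alpha_1=\alpha_2=0$ | $0$ | $1$ |

The weights (1) have $\alpha_1=a+(1+\beta)/q$, $\alpha_2=b+1-(1+\alpha)/p$ and $\gamma_1=\gamma_2=0$. So the Zhao–Zhou condition (2) is a special case of the first row.

For the next result, let $P_\omega$ be the Bergman projection of a radial weight $\omega\in L^1$. Write $\omega_k=\int_{E_k}\omega\,d\mu$. The class $\widehat{\mathcal D}$ is defined by $0<\omega_k\le C\omega_{k+1}$ for all $k$.

**Corollary 3.** *Let $1<p<\infty$ and $\omega\in\widehat{\mathcal D}$. Let $\nu\in L^1$ be a radial weight that is positive a.e. on $\{\omega>0\}$. Then $P_\omega$ is bounded on $L^p(\nu\,dz)$ if and only if*
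$$\sup_{0\le r<1}\frac{\big(\int_r^1\nu\,d\mu\big)^{1/p}\big(\int_r^1\omega^{p'}\nu^{1-p'}d\mu\big)^{1/p'}}{\int_r^1\omega\,d\mu}<\infty.\tag{3}$$

The positivity of $\nu$ is needed for either statement to hold. For $n=1$, necessity was known, and sufficiency is Question 1 of [MOPR]. Related Békollé–Bonami type results appear in [DHWW]; I have not compared their hypotheses with these.

### Non-radial weights

By [HK, Theorem 4.1], there are $\epsilon\in(0,1)$ and finitely many dyadic systems on $\mathbb S$ as follows. Each system is a sequence of successively finer finite partitions $\mathcal D_0=\{\mathbb S\},\mathcal D_1,\dots$. With $h_Q=\epsilon^k$ for $Q\in\mathcal D_k$:

- $|1-\langle\zeta,\eta\rangle|\lesssim h_Q$ for all $\zeta,\eta\in Q$;
- any distinct $\zeta,\eta$ lie in a cube $Q$ of some system with $h_Q\lesssim|1-\langle\zeta,\eta\rangle|$.

Define the tents $\widehat Q=\{r\zeta:\zeta\in Q,\ 0<1-r\le h_Q\}$, and put
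$$d\sigma=v^{p'}dz,\qquad d\tau=u^qdz,\qquad e_a(z)=\frac{(1-|a|^2)^{c/2}}{|1-\langle z,a\rangle|^{c}}.$$

**Theorem 4.** *Let $u,v$ be weights, not necessarily radial.*

*(a) If $1<p<q<\infty$, then*
$$\|T\|\approx\|S\|\approx\mathcal A:=\sup_{a\in\mathbb B}\|ue_a\|_q\|ve_a\|_{p'}.$$

*(b) Let $1\le q\le p\le\infty$, $p>1$ and $q<\infty$. Suppose that in each system $\sum_{\widehat Q\subset\widehat R}\sigma(\widehat Q)\le C_0\sigma(\widehat R)$ for all $R$, and likewise for $\tau$. Then, with constants depending also on $C_0$,*
$$\|T\|\approx\|S\|\approx\big\|\big(h_Q^{-c}\sigma(\widehat Q)^{1/p'}\tau(\widehat Q)^{1/q}\big)_Q\big\|_{\ell^\rho}.$$

The remaining exponents in $[1,\infty]^2$ are elementary. For an integral operator with kernel $\mathcal K$, the norm is $\operatorname{ess\,sup}_w\|\mathcal K(\cdot,w)\|_q$ if $p=1$, and $\operatorname{ess\,sup}_z\|\mathcal K(z,\cdot)\|_{p'}$ if $q=\infty$. In these cases $\|T\|=\|S\|$.

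**Corollary 5.** *Fix $c\ge n$ and $1\le p,q\le\infty$. Boundedness of $T$ and of $S$ are equivalent for all weights if and only if $p<q$ or $p=q\in\{1,\infty\}$.*

The radial problem is thus solved for all $1\le p,q\le\infty$. The problem for general non-radial weights with $q\le p$ is not solved here.

Decompositions into blocks adapted to a weight go back to Mateljević and Pavlović. They are used in [MOPR], where one partition serves both spaces. Here we handle two unrelated partitions and remove all doubling assumptions.

## 2. Four lemmas

In Sections 2 and 3, $p,q,u,v$ are as in Theorem 1. Define $k(r)$ by $r\in E_{k(r)}\setminus E_{k(r)+1}$.

**Lemma 6.** *Let $0<\xi,\theta\le\infty$, $1/s_1=(1/q-1/\xi)_+$ and $1/s_2=(1/\theta-1/p)_+$. On matrices supported in $\Gamma$, entrywise multiplication by $M$ has norm $\approx[M]_{s_1,s_2}$ from $\ell^p_i(\ell^\xi_j)$ to $\ell^q_j(\ell^\theta_i)$.*

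*Proof.* By Hölder's inequality and its sharpness, the norm of a diagonal map $\ell^a\to\ell^b$ is the $\ell^s$ norm of its entries, where $1/s=(1/b-1/a)_+$. The same holds for block diagonal maps, with the norms of the blocks as entries.

Each $j$ occurs at most once in $\Gamma_1$. On matrices supported there, the target norm therefore equals that of $\ell^q_i(\ell^q_j)$, and the map has norm $\|M1_{\Gamma_1}\|_{\ell^\rho_i(\ell^{s_1}_j)}$.

Each $i$ occurs at most once in $\Gamma_2$. There the source norm equals that of $\ell^p_j(\ell^p_i)$, and the map has norm $\|M1_{\Gamma_2}\|_{\ell^\rho_j(\ell^{s_2}_i)}$. Since $\Gamma=\Gamma_1\cup\Gamma_2$, the lemma follows. ∎

Put $u_j=2^ju1_{E_{\min B_j}}$ and $v_i=2^iv1_{E_{\min A_i}}$, with value zero for empty blocks.

**Lemma 7.** *(a) For $y_j\geq0$ and $g\ge0$,*
$$\Big\|\sum_jy_ju_j\Big\|_{L^q(\mu)}\lesssim\|y\|_{\ell^q},\qquad \Big\|\Big(\int v_ig\,d\mu\Big)_i\Big\|_{\ell^p}\lesssim\|g\|_{L^p(\mu)}.$$

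*(b) For the nonempty $B_j$ there are disjoint sets $H_j\subset E_{\max B_j}$ with $\|u1_{H_j}\|_q\approx2^{-j}$. For the nonempty $A_i$ there are disjointly supported $g_i\ge0$, vanishing off $E_{\max A_i}$, with $\|g_i\|_p=1$ and $\int vg_i\,d\mu\approx2^{-i}$.*

*Proof.* (a) The sets $G_j=\{r:k(r)\in B_j\}$ are disjoint, and $\|u1_{G_j}\|_q\le2^{-j}$. Also $u_j\le2^j\sum_{h\ge0}u1_{G_{j+h}}$ a.e. For fixed $h$, disjointness gives
$$\Big\|\sum_jy_j2^ju1_{G_{j+h}}\Big\|_q\le2^{-h}\|y\|_{\ell^q}.$$
Sum over $h$, using subadditivity of $\|\cdot\|_q^{\min(q,1)}$. The second inequality is the dual of the first for $(v,p')$.

(b) The function $U(r)=\|u1_{[r,1)}\|_q$ is continuous and decreases to $0$. Take $H_j=\{r:2^{-j-2}<U(r)\le2^{-j-1}\}$. Construct the analogous sets for $v$, and let $g_i$ be extremal for Hölder's inequality on them. ∎

Let
$$P_m\phi(\zeta)=\binom{m+n-1}m\int_{\mathbb S}\langle\zeta,\eta\rangle^m\phi(\eta)\,d\eta$$
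be the projection onto holomorphic homogeneous polynomials of degree $m$. Put $m_0=0$ and $m_k=2^{k-1}$ for $k\ge1$. Set $I_k=[m_k,m_{k+1})$ and $D_k=\sum_{m\in I_k}P_m$.

We use two elementary estimates. Bernoulli's inequality gives
$$r^{m_k}\ge\tfrac12\qquad(r\in E_k).\tag{4}$$
Since $r<1-2^{-k(r)-1}$, we also have
$$r^m\lesssim\exp(-2^{l-2})\qquad\text{if } m\in I_k\text{ and }l=(k-k(r))_+ .\tag{5}$$

**Lemma 8.** *Let $1<t<\infty$.*

*(a) If the finitely supported real sequence $(\gamma_m)$ is monotone on each $I_k$, then $\sum\gamma_mP_m$ has norm $\lesssim\sup|\gamma_m|$ on $L^t(\mathbb S)$.*

*(b) Let $J_1,\dots,J_N$ be disjoint finite sets, and let $G_h$ lie in the range of $\sum_{k\in J_h}D_k$. Then*
$$\big\|(\|G_h\|_t)_h\big\|_{\ell^{\max(t,2)}}\lesssim\Big\|\sum_hG_h\Big\|_t\lesssim\big\|(\|G_h\|_t)_h\big\|_{\ell^{\min(t,2)}}.$$

*Proof.* The Szegő projection is bounded on $L^t(\mathbb S)$ by the Korányi–Vági theorem [Ru, §6.3]. So it suffices to consider holomorphic polynomials $G$.

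Apply the Marcinkiewicz multiplier theorem and the Littlewood–Paley theorem on the circle [Zy, Ch. XV] to the slices $G(e^{i\vartheta}\zeta)=\sum_m P_mG(\zeta)e^{im\vartheta}$, and integrate in $\zeta$. This gives (a), and
$$\|G\|_t\approx\Big\|\Big(\sum_k|D_kG|^2\Big)^{1/2}\Big\|_t .$$
Apply this to each $G_h$ and to their sum. Part (b) then follows from the contractive inclusions $\ell^{\min(t,2)}(L^t)\subset L^t(\ell^2)\subset\ell^{\max(t,2)}(L^t)$. ∎

By Ryll and Wojtaszczyk [RW], there are holomorphic homogeneous polynomials $W_k$ of degree $m_k$ with $\|W_k\|_\infty\le1$ and $\|W_k\|_2\gtrsim1$ on $\mathbb S$.

**Lemma 9.** *Let $G=\sum a_kW_k$ be a finite sum. There is $\phi\in L^\infty(\mathbb S)$ with $\|\phi\|_\infty\lesssim\|a\|_{\ell^2}$ and $P_m\phi=P_mG$ for all $m$. Moreover, $\|G\|_{L^q(\mathbb S)}\gtrsim\|a\|_{\ell^2}$.*

*Proof.* Paley's inequality says that $\|(\hat h(m_k))_k\|_{\ell^2}\lesssim\|h\|_{H^1}$ on the circle. Applying it to the slices of a holomorphic polynomial $h$ gives
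$$\Big|\int h\overline G\,d\zeta\Big|\le\int\sum_k|a_k||P_{m_k}h|\,d\zeta\lesssim\|a\|_{\ell^2}\|h\|_{L^1(\mathbb S)}.$$
The Hahn–Banach theorem now provides $\phi$.

Since $G$ is the Szegő projection of $\phi$, we have $\|G\|_4\lesssim\|a\|_{\ell^2}$. By orthogonality, $\|G\|_2\approx\|a\|_{\ell^2}$. This proves the last claim for $q\ge2$. For $q<2$, interpolate $L^2$ between $L^q$ and $L^4$ by Hölder's inequality. ∎

## 3. Proof of Theorem 1

We prove the formula for $T$ for a larger class of kernels:
$$K(z,w)=\sum_{m\ge0}\lambda_m\binom{m+n-1}m\langle z,w\rangle^m .\tag{6}$$
Here $(\lambda_m)$ is positive and monotone, and $\Lambda_k:=\lambda_{m_k}$ satisfies $\kappa^{-1}\le\Lambda_{k+1}/\Lambda_k\le\kappa$. We take $M_k=\Lambda_kU_kV_k$, and constants may depend on $\kappa$.

The Forelli–Rudin kernel has $\lambda_m=(c)_m/(n)_m$. This sequence is monotone, and $\Lambda_k\approx2^{k(c-n)}$.

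By the definition of the blocks,
$$\Lambda_k\approx2^{i+j}M_k\qquad(k\in C_{ij}).\tag{7}$$
For $f\in L^p$, write $F(s)=f(s\,\cdot)$. Since $vf\in L^1$ and $\lambda_m$ grows at most polynomially,
$$Tf(r\,\cdot)=u(r)\sum_m\lambda_mr^m\int_0^1s^mv(s)P_mF(s)\,d\mu(s),\tag{8}$$
with uniform convergence on $\mathbb S$ for each $r<1$.

### Step 1. The lower bound for $T$

For $(i,j)\in\Gamma$, choose $k_{ij}\in C_{ij}$ maximizing $M_k$. Let $x\ge0$ be a finitely supported matrix on $\Gamma$. Let $\phi_i$ be the function given by Lemma 9 for $\sum_jx_{ij}W_{k_{ij}}$, and put
$$f(s\eta)=\sum_ig_i(s)\phi_i(\eta).$$
The $g_i$ are disjointly supported, so $\|f\|_p\lesssim\|x\|_{\ell^p_i(\ell^2_j)}$.

By (8), $Tf(r\,\cdot)=u(r)\sum_{i,j}a_{ij}(r)W_{k_{ij}}$, where
$$a_{ij}(r)=x_{ij}\Lambda_kr^{m_k}\int s^{m_k}vg_i\,d\mu,\qquad k=k_{ij}.$$
For $r\in H_j$, the estimates (4) and (7) give $a_{ij}(r)\gtrsim2^jM^T_{ij}x_{ij}$ for every $i$. The indices $k_{ij}$ are distinct, so Lemma 9 yields
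$$\|Tf(r\,\cdot)\|_{L^q(\mathbb S)}\gtrsim2^ju(r)\,\|M^T_{ij}x_{ij}\|_{\ell^2_i}\qquad(r\in H_j).$$
Integrating over the disjoint sets $H_j$ gives $\|Tf\|_q\gtrsim\|M^Tx\|_{\ell^q_j(\ell^2_i)}$. Lemma 6 with $\xi=\theta=2$ now gives
$$\|T\|\gtrsim\mathcal N:=[M^T]_{s_1,s_2}.$$

### Step 2. A model operator

Let $t$ be the point of $[q,p]$ nearest to $2$, and let $Z=L^t(\mathbb S)$. Then $1<t<\infty$, and
$$\xi:=\max(t,2)=\max(q,2),\qquad\theta:=\min(t,2)=\min(p,2).$$
In Lemma 6, these $\xi,\theta$ give the same $s_1,s_2$ as in Step 1.

For integers $L,N\ge0$ and $F\in L^p(\mu;Z)$, define
$$y_k=1_{\{k\le N\}}D_{k+L}\int_{E_k}vF\,d\mu,\qquad \mathcal R_LF(r)=u(r)\sum_{k\ge0}\Lambda_k1_{E_k}(r)y_k .$$
We claim that, uniformly in $L$ and $N$,
$$\|\mathcal R_LF\|_{L^q(\mu;Z)}\lesssim\mathcal N\|F\|_{L^p(\mu;Z)}.\tag{9}$$

Put $x_{ij}=2^i\|\sum_{k\in C_{ij}}y_k\|_Z$. We have
$$\sum_{k\in A_i}y_k=\int_{E_{\min A_i}}v(s)\sum_{k\in A_i,\ k\le\min(k(s),N)}D_{k+L}F(s)\,d\mu(s).$$
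Lemma 8(b), followed by Lemma 8(a), therefore gives
$$\|x_{ij}\|_{\ell^\xi_j}\lesssim2^i\Big\|\sum_{k\in A_i}y_k\Big\|_Z\lesssim\int v_i(s)\|F(s)\|_Z\,d\mu(s).$$
By Lemma 7(a), $\|x\|_{\ell^p_i(\ell^\xi_j)}\lesssim\|F\|_{L^p(\mu;Z)}$.

Next, Lemma 8(a) and (7) give
$$u(r)\Big\|\sum_{k\in C_{ij}}\Lambda_k1_{E_k}(r)y_k\Big\|_Z\lesssim u_j(r)M^T_{ij}x_{ij}.$$
An index $k$ lying in no $C_{ij}$ has $U_kV_k=0$ and contributes nothing. Sum over $i$ by Lemma 8(b), and over $j$ by the triangle inequality:
$$\|\mathcal R_LF(r)\|_Z\lesssim\sum_ju_j(r)\|M^T_{ij}x_{ij}\|_{\ell^\theta_i}.$$
Lemmas 7(a) and 6 now prove (9).

### Step 3. The upper bound for $T$

Let $T^N$ be the operator (8) with $m$ restricted to $I_0\cup\dots\cup I_N$. Define
$$\Phi_l(r)=\sum_{\substack{0\le k\le N\\(k-k(r))_+=l}}\ \sum_{m\in I_k}r^mP_m,\qquad
\Theta_L=\sum_{k=L}^N\ \sum_{m\in I_k}\frac{\lambda_m}{\Lambda_{k-L}}P_m .$$
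By Lemma 8(a) and (5), their norms on $Z$ satisfy
$$\|\Phi_l(r)\|\lesssim\exp(-2^{l-2}),\qquad\|\Theta_L\|\lesssim\kappa^{L}.$$

With $L=\max(l,l')$, we have the identity
$$T^Nf(r\,\cdot)=\sum_{l,l'\ge0}\Phi_l(r)\,\mathcal R_L\big[s\mapsto\Theta_L\Phi_{l'}(s)F(s)\big](r).\tag{10}$$
To check it, apply $P_m$ with $m\in I_k$ and $k\le N$. For given $r,s$, only $l=(k-k(r))_+$ and $l'=(k-k(s))_+$ contribute. For this pair, $k\ge L$ and $r,s\in E_{k-L}$, so both cutoffs in $\mathcal R_L$ equal $1$. The factors $\Lambda_{k-L}$ cancel, and what remains is the integrand of (8).

By (9), the $(l,l')$ term of (10) has $L^q(\mu;Z)$ norm at most
$$C\kappa^{l+l'}\exp(-2^{l-2}-2^{l'-2})\,\mathcal N\|F\|_{L^p(\mu;Z)}.$$
These coefficients are summable to the power $\min(q,1)$. Since $q\le t\le p$,
$$\|T^Nf\|_q\le\|T^Nf\|_{L^q(\mu;Z)}\lesssim\mathcal N\|F\|_{L^p(\mu;Z)}\le\mathcal N\|f\|_p .$$
Fatou's lemma gives $\|T\|\lesssim\mathcal N$.

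### Step 4. The operator $S$

We return to the Forelli–Rudin kernel. By [Ru, Proposition 1.4.10], the integral
$$J(r,s)=\int_{\mathbb S}|1-rs\langle\zeta,\eta\rangle|^{-c}d\eta$$
is comparable to $1$, $\log\frac e{1-rs}$ or $(1-rs)^{n-c}$, according as $c<n$, $c=n$ or $c>n$. In every case $J(r,s)\approx\sum_k\Lambda_k1_{E_k}(r)1_{E_k}(s)$.

Schur's test on $\mathbb S$, Minkowski's inequality and $q\le p$ give
$$\|Sf(r\,\cdot)\|_{L^q(\mathbb S)}\le u(r)\int J(r,s)v(s)\|F(s)\|_{L^p(\mathbb S)}\,d\mu(s),$$
with equality for radial $f\ge0$. So $\|S\|$ is comparable to the $L^p(\mu)\to L^q(\mu)$ norm of
$$\mathcal Hg=u\sum_k\Lambda_k1_{E_k}\int_{E_k}vg\,d\mu .$$

For $g\ge0$, (7) gives $\mathcal Hg\lesssim\sum_ju_j\sum_iM^S_{ij}\int v_ig\,d\mu$. Conversely, if $g=\sum x_ig_i$ with $x_i\ge0$, then $\mathcal Hg\gtrsim2^ju\sum_iM^S_{ij}x_i$ on $H_j$.

By Lemma 7, $\|S\|$ is therefore comparable to the norm of $(x_i)\mapsto(\sum_iM^S_{ij}x_i)_j$ from $\ell^p$ to $\ell^q$. This equals the norm in Lemma 6 for $\xi=\infty$ and $\theta=1$, which is comparable to $[M^S]_{q,p'}$. ∎

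## 4. Proofs of Corollaries 2 and 3

**Proof of Corollary 2.** Up to constants, both norms lie between $\sup_k M_k$ and $\|(M_k)\|_{\ell^{\min(q,1)}}$. This settles the case $c\neq n+\alpha_1+\alpha_2$. In the critical case $M_k\approx(k+1)^{-\gamma}$, where $\gamma=\gamma_1+\gamma_2$.

Let $R_h=\{k:2^h\le k+1<2^{h+1}\}$. If $\alpha_1>0$, the $B_j$ have bounded cardinality. If $\alpha_1=0$, each $B_j$ meets boundedly many $R_h$, and each $R_h$ meets boundedly many $B_j$. The same holds for $\alpha_2$ and the $A_i$.

- In the first row, both norms are therefore comparable to $\|(M_k)\|_{\ell^\rho}$.
- In the second row, the $C_{ij}$ have bounded size, each $B_j$ meets boundedly many $A_i$, and $\approx2^h$ blocks $B_j$ begin in $R_h$ for large $h$. Thus $T$ is bounded exactly when $(2^{h(1/s_1-\gamma)})_h\in\ell^\rho$. For $S$, replace $s_1$ by $q$.
- The third row is symmetric, with $s_2$ and $p'$ in place of $s_1$ and $q$.
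- In the fourth row, each $R_h$ meets boundedly many $C_{ij}$, and conversely. The conditions become $(2^{-h\gamma})_h\in\ell^\rho$ for $T$ and $(2^{h(1-\gamma)})_h\in\ell^\rho$ for $S$. ∎

**Proof of Corollary 3.** The kernel of $P_\omega$ is (6) with $\lambda_m=(\int r^{2m}\omega\,d\mu)^{-1}$, an increasing sequence. By (4), (5) and doubling,
$$\tfrac14\omega_k\le\Lambda_k^{-1}\lesssim\sum_{l=0}^k\exp(-2^{l-2})\,\omega_{k-l}\lesssim\omega_k .$$
So Steps 1–3 apply to this kernel.

Take $q=p$, $u=\nu^{1/p}$ and $v=\omega\nu^{-1/p}$, with $v=0$ where $\omega=0$. Then $uv=\omega$, and $\|T\|$ is the norm of $P_\omega$ on $L^p(\nu\,dz)$. Condition (3) implies $v\in L^{p'}$. So does boundedness, because $|K(z,\cdot)|\approx1$ for $z$ near $0$.

By doubling, (3) is equivalent to
$$C_1:=\sup_kU_kV_k/\omega_k<\infty .$$
Here $C_1\ge1$ by Hölder's inequality. Since $C_1\approx\sup_kM_k\lesssim\|T\|$, condition (3) is necessary.

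Now assume $C_1<\infty$. Suppose that $k<k'$ and $U_{k'}\le U_k/(2C_1)$. Hölder's inequality gives $\omega_{k'}\le U_{k'}V_{k'}\le\omega_k/2$. Applying it again on $E_k\setminus E_{k'}$, we get
$$\frac{U_kV_k}{2C_1}\le\frac{\omega_k}2\le\omega_k-\omega_{k'}\le U_k\big(V_k^{p'}-V_{k'}^{p'}\big)^{1/p'} .$$
Hence
$$V_{k'}^{p'}\le\big(1-(2C_1)^{-p'}\big)V_k^{p'}.$$
On $A_i$ the sequence $V_k$ varies by a factor less than $2$. So only boundedly many successive such drops of $U_k$ can occur in $A_i$, and each $A_i$ meets boundedly many $B_j$. By symmetry, each $B_j$ meets boundedly many $A_i$.

Since $\rho=\infty$, it follows that $[M^T]_{s_1,s_2}\le C(C_1,p)\sup_kM_k<\infty$. ∎

## 5. Non-radial weights

In this section $K(z,w)=(1-\langle z,w\rangle)^{-c}$. The following lemma adapts a rank-one argument of Stroethoff and Zheng [SZ].

**Lemma 10.** *For all weights and all $1\le p,q\le\infty$, we have $\mathcal A\lesssim\|T\|$.*

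*Proof.* Let $\varphi_a$ be the involution of $\mathbb B$ exchanging $0$ and $a$. By [Ru, Theorem 2.2.2],
$$K(z,w)\big(1-\langle\varphi_a(z),\varphi_a(w)\rangle\big)^c=(1-|a|^2)^cK(z,a)K(a,w).\tag{11}$$
The principal branches agree by continuity from $z=w=a$. After multiplication by $u(z)v(w)$, the right side is the kernel of a rank-one operator of norm $\|ue_a\|_q\|ve_a\|_{p'}$.

Since $c>0$, we have $(1-x)^c=\sum\gamma_mx^m$ with $\sum|\gamma_m|<\infty$. Fix $m$, and let $X_h$ be the coordinates of $\varphi_a^{\otimes m}$, so that $\sum_h|X_h|^2\le1$. The operator with kernel
$$u(z)K(z,w)v(w)\langle\varphi_a(z),\varphi_a(w)\rangle^m$$
is $f\mapsto\sum_hX_hT(\overline{X_h}f)$.

The Grothendieck–Krivine inequality [LT, Theorem 1.f.14] states that
$$\Big\|\Big(\sum|Tf_h|^2\Big)^{1/2}\Big\|_q\le C\|T\|\,\Big\|\Big(\sum|f_h|^2\Big)^{1/2}\Big\|_p$$
with an absolute constant $C$. By Cauchy–Schwarz, the operator above therefore has norm at most $C\|T\|$. Sum over $m$ and use (11). ∎

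**Proof of Theorem 4.** We use domination by dyadic tents, as in [APR, RTW]. We have
$$|1-\langle r\zeta,s\eta\rangle|\approx(1-r)+(1-s)+|1-\langle\zeta,\eta\rangle|.$$
Passing to an ancestor cube if necessary, almost every pair $z,w$ thus lies in a common tent with $h_Q\lesssim|1-\langle z,w\rangle|$. To bound $\|S\|$, it therefore suffices to bound the form
$$\mathcal B(f,g)=\sum_Qh_Q^{-c}\int_{\widehat Q}f\,d\sigma\int_{\widehat Q}g\,d\tau\qquad(f,g\ge0)$$
on $L^p(\sigma)\times L^{q'}(\tau)$, uniformly over finite families of tents from one system.

Let $a_Q=(1-h_Q)\zeta_Q$ with $\zeta_Q\in Q$. If $\widehat R\supset\widehat Q$ and $z\in\widehat R$, then $|1-\langle z,a_Q\rangle|\lesssim h_R$. Summing a geometric series gives
$$h_Q^{-c/2}1_{\widehat Q}\le h_Q^{c/2}\sum_{\widehat R\supset\widehat Q}h_R^{-c}1_{\widehat R}\lesssim e_{a_Q}.\tag{12}$$

*(a)* By Lemma 10 and $\|T\|\le\|S\|$, only $\|S\|\lesssim\mathcal A$ remains. We follow the approach of Gabidzashvili–Kokilashvili and Sawyer to fractional integrals. By (12),
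$$\tau(\widehat Q)^{1/q}\Big\|\sum_{\widehat R\supset\widehat Q}h_R^{-c}1_{\widehat R}\Big\|_{L^{p'}(\sigma)}\lesssim\mathcal A.\tag{13}$$

Let $\|f\|_{L^p(\sigma)}=1$, discard the $\tau$-null tents, and put
$$f^*(z)=\sup_{\widehat Q\ni z}\frac1{\tau(\widehat Q)}\int_{\widehat Q}f^p\,d\sigma .$$
Selecting maximal tents shows that $\tau\{f^*>y\}\le1/y$.

Group the tents containing $z$ according to $2^j\le\tau(\widehat Q)<2^{j+1}$. In each group apply Hölder's inequality, using (13) for the smallest tent and the definition of $f^*$ for the largest. Since $p<q<\infty$,
$$\sum_{\widehat Q\ni z}h_Q^{-c}\int_{\widehat Q}f\,d\sigma\lesssim\mathcal A\sum_{j\in\mathbb Z}2^{-j/q}\min\big(1,2^jf^*(z)\big)^{1/p}\lesssim\mathcal A\,f^*(z)^{1/q}.$$
The left side thus has $L^{q,\infty}(\tau)$ norm $\lesssim\mathcal A$. Consequently,
$$\mathcal B(f,1_{\widehat R})\lesssim\mathcal A\|f\|_{L^p(\sigma)}\tau(\widehat R)^{1/q'}.$$
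Since $q'<p'$, the symmetric argument gives
$$\mathcal B(1_{\widehat R},g)\lesssim\mathcal A\,\sigma(\widehat R)^{1/p}\|g\|_{L^{q'}(\tau)}.$$

The testing theorem of Lacey, Sawyer and Uriarte-Tuero [LSU] says that, for $1<p\le q<\infty$, these two inequalities imply that a positive dyadic form has norm $\lesssim\mathcal A$. It applies here because a finite tree of tents can be modelled by dyadic intervals with the same inclusions and masses.

*(b)* Put $t_Q=h_Q^{-c}\sigma(\widehat Q)^{1/p'}\tau(\widehat Q)^{1/q}$. Choosing sets from the smallest tents upwards, the packing condition provides disjoint sets $X_Q\subset\widehat Q$ with $\sigma(X_Q)=\sigma(\widehat Q)/C_0$. It likewise provides disjoint sets $Y_Q\subset\widehat Q$ with $\tau(Y_Q)=\tau(\widehat Q)/C_0$.

The disjointness of the $X_Q$ and the dyadic maximal theorem give
$$\Big\|\Big(\sigma(\widehat Q)^{-1/p'}\int_{\widehat Q}f\,d\sigma\Big)_Q\Big\|_{\ell^p}\lesssim\|f\|_{L^p(\sigma)},$$
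and similarly for $g$ in $L^{q'}(\tau)$. As $1/\rho+1/p+1/q'=1$, Hölder's inequality yields $\|S\|\lesssim\|(t_Q)\|_{\ell^\rho}$.

Conversely, for independent random signs $\varepsilon_Q$,
$$\sum_Q1_{Y_Q}T1_{X_Q}=\mathbb E\Big[\Big(\sum_Q\varepsilon_Q1_{Y_Q}\Big)T\Big(\sum_Q\varepsilon_Q1_{X_Q}\Big)\Big].$$
This operator has norm at most $\|T\|$. It is block diagonal, so its norm is the $\ell^\rho$ norm of the norms of its blocks. Lemma 10 for the weights $u1_{Y_Q}$ and $v1_{X_Q}$, together with (12), gives $\|1_{Y_Q}T1_{X_Q}\|\gtrsim t_Q$. Exhausting each system by finite families proves $\|(t_Q)\|_{\ell^\rho}\lesssim\|T\|$. ∎

**Proof of Corollary 5.** If $p<q$ or $p=q\in\{1,\infty\}$, use Theorem 4(a) and the endpoint formulas after it.

Otherwise Corollary 2 applies. Take its second row if $c>n$ and its fourth row if $c=n$, and choose $\gamma_1+\gamma_2$ strictly between the two thresholds. Such weights exist. With $\mathcal L=\log\frac e{1-r}$, take $u=(1-r)^{\alpha_1-1/q}\mathcal L^{-\gamma_1}$ if $\alpha_1>0$, and $u=(1-r)^{-1/q}\mathcal L^{-\gamma_1-1/q}$ if $\alpha_1=0$. Take $v=(1-r)^{-1/p'}\mathcal L^{-\gamma_2-1/p'}$. Then $T$ is bounded and $S$ is not. ∎

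## References

- [APR] A. Aleman, S. Pott, M. C. Reguera, *Sarason conjecture on the Bergman space*, arXiv:1304.1750.
- [DHWW] Y. Duan, J. Hong, S. Wang, Z. Wang, *Localization and weighted theory on the Bergman spaces*, arXiv:2609.27713.
- [HK] T. Hytönen, A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012).
- [HWZZ] B. Hu, Z. Wang, K. Zhang, X. Zhou, *Cancellation of complex kernels and sharp critical lines and endpoint theory for the Forelli–Rudin operators I*, arXiv:2609.14552.
- [KPR] T. Korhonen, J. Á. Peláez, J. Rättyä, *Radial two weight inequality for maximal Bergman projection induced by a regular weight*, arXiv:1805.01256.
- [KU] H. T. Kaptanoğlu, A. E. Üreyen, *Singular integral operators with Bergman–Besov kernels on the ball*, Integral Equations Operator Theory 91 (2019), article 30.
- [LSU] M. Lacey, E. Sawyer, I. Uriarte-Tuero, *Two weight inequalities for discrete positive operators*, arXiv:0911.3437.
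- [LT] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.
- [LW] Y. Li, Z. Wang, *Strong and weak-type estimates for radial weighted Bergman projections*, arXiv:2607.10742.
- [MOPR] F. J. Martín-Reyes, P. Ortega, J. Á. Peláez, J. Rättyä, *One weight inequality for Bergman projection and Calderón operator induced by radial weight*, arXiv:2105.08029.
- [PR] J. Á. Peláez, J. Rättyä, *Bergman projection induced by radial weight*, Adv. Math. 391 (2021).
- [PRR] J. Á. Peláez, E. de la Rosa, J. Rättyä, *Bergman projection on Lebesgue space induced by doubling weight*, arXiv:2306.08255.
- [RTW] R. Rahm, E. Tchoundja, B. D. Wick, *Weighted estimates for the Berezin transform and Bergman projection on the unit ball*, arXiv:1601.04240.
- [Ru] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
- [RW] J. Ryll, P. Wojtaszczyk, *On homogeneous polynomials on a complex ball*, Trans. Amer. Math. Soc. 276 (1983).
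- [SZ] K. Stroethoff, D. Zheng, *Products of Hankel and Toeplitz operators on the Bergman space*, J. Funct. Anal. 169 (1999).
- [Zy] A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge University Press, 1959.
- [ZZ] R. Zhao, L. Zhou, *$L^p$–$L^q$ boundedness of Forelli–Rudin type operators on the unit ball of $\mathbb C^n$*, J. Funct. Anal. 282 (2022), 109345.
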